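\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks,unicode]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{mainresult}{Main Result}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\title{Generalized checkerboards on finite Lee tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

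\begin{abstract}
By a theorem of Zhang, the checkerboards minimize every completely monotone Lee energy at density $1/2$ on a product of even cycles. We prove such a theorem at density $1/m$ for every prime power $m=p^k$. If the side lengths are divisible by $2m$ and the dimension $n$ satisfies $p^{k-1}(m-1)\mid 2n$, a family of generalized checkerboards minimizes both the mean and the maximum individual energy for every classical completely monotone potential. For inverse power laws there are no other minimizers. The family includes the perfect single-error-correcting Lee codes when $2n+1$ is prime. The proof uses a lower bound valid at every density, and we classify the sets that attain it for all exponential potentials. Counterexamples show that the side lengths and potentials permitted at density $1/2$ cannot be permitted for all $m$. At density $1/2$ we also weaken complete monotonicity to monotonicity of order at most $2n$, and we find the exact order needed on every even torus.
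\end{abstract}

\section{Introduction}

Let $C$ be a set of $M$ points in a metric space, and suppose that points at distance $r$ interact through a potential $f(r)$. The mean and the maximum individual energy of $C$ are
\[
E_f(C)=\frac1M\sum_{x\in C}U_f(x;C),\qquad
E_f^{\max}(C)=\max_{x\in C}U_f(x;C),
\]
where $U_f(x;C)=\sum_{y\in C\setminus\{x\}}f(d(x,y))$. The best configuration usually changes with $f$. We are interested in the exceptional cases where it does not.

Cohn and Kumar~\cite{CK} studied this phenomenon on spheres and called it universal optimality. Cohn and Zhao~\cite{CZ} developed the theory for Hamming space, where the Hamming codes are among the examples. Two classes of potentials occur in this subject. A smooth function on $(0,\infty)$ is \emph{classically completely monotone} if $(-1)^jf^{(j)}\ge0$ for all $j\ge0$. Inverse powers and the exponentials $f_c(r)=c^r$, $0<c<1$, are of this kind. Replacing derivatives by finite differences on the distances that occur gives the larger class of \emph{discretely completely monotone} potentials.

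Our space is the torus $G=\prod_{i=1}^n\Z_{q_i}$, $q_i\ge2$, with the Lee distance, that is, the path metric of the product of cycles. Let $V$ be its order, $D$ its diameter, and $e_1,\ldots,e_n$ its standard generators. For even $q_i$, Bouman, Draisma, and van Leeuwaarden~\cite{BDL} conjectured that the two checkerboards are the optimal $V/2$-point sets for every ``reasonable'' potential. They proved this for strictly completely monotone potentials when each $q_i$ equals two or is divisible by four. Zhang~\cite[Theorem~4.1]{Z} proved it for all even $q_i$. In his theorem the checkerboards minimize $E_f$ and $E_f^{\max}$ for every discretely completely monotone $f$, uniquely so if $(-\Delta)^{D-1}f(1)>0$. His method also treats the densities $1/3$ and $2/3$, and a separate argument treats density $1/5$ on $\Z_5^n$~\cite[Theorems~4.2 and~6.2]{Z}.

We extend the checkerboard theorem to infinitely many densities. Call a character $\chi$ of $G$ \emph{$m$-balanced} if the list of the $2n$ numbers $\chi(\pm e_i)$ consists of the $m$th roots of unity other than $1$, each repeated equally often. An \emph{$m$-checkerboard} is a set of size $V/m$ whose indicator is a constant plus a linear combination of $m$-balanced characters. The $2$-checkerboards are the two ordinary ones. For a power $m$ of a prime $p$, put
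\[
n_2=1,\qquad n_m=\frac{m(m-1)}{2p}\quad(m>2).
\]
For $m=2,3,4,5,7,8,9,11$ these numbers are $1,1,3,2,3,14,12,5$.

\begin{mainresult}[Theorem~\ref{thm:main}]\label{main:one}
Let $m$ be a prime power, let $n_m\mid n$, and let $2m\mid q_i$ for all $i$. Then $G$ contains $m$-checkerboards. They minimize both $E_f$ and $E_f^{\max}$ among all $V/m$-point sets for every classically completely monotone $f$. For every inverse power law they are the only minimizers of either energy.
\end{mainresult}

When $m=2n+1$ is prime, the $m$-checkerboards are exactly the perfect single-error-correcting Lee codes (Corollary~\ref{cor:perfect}). Thus the code $\sum_i ix_i\equiv0\pmod{2n+1}$ of Golomb and Welch~\cite{GW} is optimal, among linear and nonlinear sets alike, on arbitrarily large tori. When $m$ is composite, no $m$-checkerboard is a coset of a subgroup. Both cases occur in dimension three, at the densities $1/7$ and $1/4$.

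Zhang proves optimality of the checkerboards by showing that they meet every box as evenly as integrality allows. Optimal sets of density $1/5$ need not have this property~\cite[Example~6.3]{Z}, so we argue differently. Apart from a factor caused by antipodal points, the Fourier transform of the kernel $c^{d(z)}$ has a logarithm that is the transform of a potential supported on the coordinate axes. On each axis this potential is $c^r/r$, which is convex. Jensen's inequality on the Fourier side therefore reduces the problem to the one-dimensional lattice gas solved by Hubbard~\cite{H} and by Pokrovsky and Uimin~\cite{PU}. The resulting bound holds at every density, and Main Result~\ref{main:one} accounts for all the cases in which it is sharp.

\begin{mainresult}[Theorems~\ref{thm:bound} and~\ref{thm:equality}]\label{main:two}
On every even torus, every set of density $\rho\in(0,1)$ satisfies the explicit lower bound \eqref{eq:bound} for $E_{f_c}$. A set attains this bound for all $c\in(0,1)$ if and only if the set or its complement is an $m$-checkerboard, with $m$, $n$, and the $q_i$ as in Main Result~\ref{main:one}.
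\end{mainresult}

The closest earlier method is that of Bilyk, Nagel, and Ruohoniemi~\cite[Theorem~2.3]{BNR}. They apply Jensen's inequality to the logarithm of a product kernel itself, and obtain optimality of sets in a continuous torus whose pairs all have the same coordinate distances up to order. Nagel~\cite{N} constructed such sets with $m$ points in dimension $n_m$ for every prime power $m\ge3$. Our construction is a parity check counterpart of his and uses the same two systems of representatives. In Hamming space, convexity arguments for the dual distance distribution are familiar from the theory of error detection~\cite{K}.

Main Result~\ref{main:one} assumes more about the side lengths and the potential than Zhang's theorem does for $m=2$. Neither difference can be removed in general. For every $m\ge4$, the statement becomes false if $2m$ is replaced by an odd multiple of $m$ (Proposition~\ref{prop:sides}). For $m=8$ and $n=42$, no set minimizes all discretely completely monotone potentials (Proposition~\ref{prop:eight}).

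At density $1/2$, on the other hand, the class of potentials can be enlarged considerably. Call $f$ \emph{$k$-monotone} if $(-\Delta)^jf\ge0$ for $1\le j\le k$, wherever these differences are defined on $\{1,\ldots,D\}$. Zhang's theorem assumes this up to order $D-1$, and an example in~\cite[Section~4]{Z} shows that order two is not enough on $\Z_8^2$. We determine the exact order.

\begin{mainresult}[Theorem~\ref{thm:order}]\label{main:three}
Let all $q_i$ be even and $D\ge2$. Let $R\le2n$ be the number of neighbors of a point, and put $\kappa=\min(R,D-1)$. The checkerboards minimize $E_f$ and $E_f^{\max}$ among $V/2$-point sets for every $\kappa$-monotone $f$, and they are the only minimizers if $(-\Delta)^\kappa f(1)>0$. On every such torus they fail to minimize $E_f$ for some $(\kappa-1)$-monotone $f$.
\end{mainresult}

This contains Zhang's theorem. On $\Z_q^n$ with $q\ge6$ even, it lowers the order from $nq/2-1$ to $2n$. The positive part uses Zhang's box identity with a different generating function. The same order appears in the positivity theorem of Berens and Xu~\cite{BX} for $\ell_1$ Ces\`aro means.

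Section~\ref{sec:prelim} collects the Fourier identities, and Section~\ref{sec:bound} proves the lower bound. Section~\ref{sec:main} constructs the $m$-checkerboards and proves Main Results~\ref{main:one} and~\ref{main:two}. Section~\ref{sec:limits} discusses the hypotheses and what remains open. Section~\ref{sec:half} proves Main Result~\ref{main:three}.

\section{Preliminaries}\label{sec:prelim}

For $0\le a<q$ let $\ell_q(a)=\min(a,q-a)$. We write
\[
s_i=\lfloor q_i/2\rfloor,\qquad D=\sum_i s_i,\qquad d(z)=\sum_i\ell_{q_i}(z_i),
\]
so that the Lee distance from $x$ to $y$ is $d(x-y)$. A set $C\subset G$ always has size $0<M<V$ and density $\rho=M/V$, and it is compared only with sets of the same size. Suppose that $C$ minimizes $E_f$ and that $U_f(x;C)$ is constant on $C$. Then every competitor $A$ satisfies
\begin{equation}\label{eq:max}
E_f^{\max}(A)\ge E_f(A)\ge E_f(C)=E_f^{\max}(C).
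\end{equation}
Hence $C$ minimizes $E_f^{\max}$, and every minimizer of $E_f^{\max}$ minimizes $E_f$; see~\cite[Section~2]{BDL}.

By Bernstein's theorem, a classically completely monotone function has the form
\begin{equation}\label{eq:bernstein}
f(r)=\int_{(0,1]}c^r\,d\nu(c)
\end{equation}
with a positive measure $\nu$. For $f(r)=r^{-\alpha}$, $\alpha>0$, this measure has a positive density on $(0,1)$.

Let $\Delta f(r)=f(r+1)-f(r)$. A function on $\{1,\ldots,D\}$ is discretely completely monotone if it is nonnegative and $(D-1)$-monotone. As in~\cite{CZ,Z}, we reserve the term \emph{universally optimal} for a set that minimizes $E_f$ for all such $f$. The potentials $b_j(r)=\binom{D-r}{j}$ belong to this class, and
\begin{equation}\label{eq:binomial}
c^r=c^D\sum_{j=0}^{D-1}(c^{-1}-1)^jb_j(r)\qquad(1\le r\le D).
\end{equation}

For a character $\chi$ of $G$, put $S_C(\chi)=\sum_{x\in C}\chi(x)$. The \emph{spectrum} $\Spec C$ is the set of nontrivial characters with $S_C(\chi)\ne0$. It is unchanged when $C$ is replaced by its complement. Fourier inversion reads
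\begin{equation}\label{eq:inversion}
\mathbf1_C(x)=\rho+\frac1V\sum_{\chi\in\Spec C}\overline{S_C(\chi)}\,\chi(x).
\end{equation}
By Parseval's identity, $\mu_C(\chi)=|S_C(\chi)|^2/(M(V-M))$ is a probability measure on $\Spec C$, and
\begin{equation}\label{eq:difference}
a_C(z):=\frac{|C\cap(C+z)|}{M}=\rho+(1-\rho)\sum_\chi\mu_C(\chi)\chi(z).
\end{equation}
Multiply by $c^{d(z)}$ and sum over $z$. With $K_c(\chi)=\sum_zc^{d(z)}\chi(z)$, this gives
\begin{equation}\label{eq:energy}
1+E_{f_c}(C)=\rho K_c(1)+(1-\rho)\sum_\chi\mu_C(\chi)K_c(\chi).
\end{equation}
We evaluate $K_c$ in terms of the polynomial
\[
\Pi_\chi(t)=\prod_{i=1}^n\bigl(1-t\chi(e_i)\bigr)\bigl(1-t\chi(-e_i)\bigr).
\]

\begin{lemma}\label{lem:kernel}
Let $0<c<1$. For $s=\lfloor q/2\rfloor$, put $\theta_q(\omega)=1-\gamma_q\re\omega^s$, where $\gamma_q=c^s$ for even $q$ and $\gamma_q=2c^{s+1}/(1+c)$ for odd $q$. Then $0<\gamma_q<1$ and
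\[
K_c(\chi)=\frac{(1-c^2)^n}{\Pi_\chi(c)}\prod_{i=1}^n\theta_{q_i}(\chi(e_i)).
\]
\end{lemma}

\begin{proof}
The bounds on $\gamma_q$ are clear. Both sides of the formula factor over the coordinates, so let $G=\Z_q$ and $g(z)=c^{\ell_q(z)}$. The function
\[
(1+c^2)g(z)-cg(z-1)-cg(z+1)
\]
equals $1-c^2$ at $z=0$ and vanishes when $0<\ell_q(z)<s$. When $\ell_q(z)=s$, it equals $-(1-c^2)c^s$ for even $q$ and $-(1-c)c^{s+1}$ for odd $q$. Summing it against $\chi$ gives $\Pi_\chi(c)K_c(\chi)=(1-c^2)\theta_q(\chi(1))$.
\end{proof}

The definitions from the introduction can be stated with the same polynomial.

\begin{definition}\label{def:balanced}
Let $m\ge2$ and $N=2n/(m-1)$. A character $\chi$ is \emph{$m$-balanced} if $N$ is an integer and
\[
\Pi_\chi(t)=(1+t+\cdots+t^{m-1})^N.
\]
An \emph{$m$-checkerboard} is a set of density $1/m$ whose spectrum consists of $m$-balanced characters.
\end{definition}

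\section{A logarithmic Fourier bound}\label{sec:bound}

We first bound the geometric mean of $\Pi_\chi(c)$ over the spectrum and then pass to the energy. Write $\rho=h/m$ in lowest terms, and let $\Omega_m$ be the set of $m$th roots of unity other than $1$. Define
\[
w(\omega)=\frac{|1+\omega+\cdots+\omega^{h-1}|^2}{h(m-h)},\qquad
T_\rho(c)=\prod_{\omega\in\Omega_m}|1-c\omega^h|^{2w(\omega)}.
\]
If $h=1$ or $h=m-1$, then $w=1/(m-1)$ on $\Omega_m$. Therefore
\begin{equation}\label{eq:T}
T_{1/m}(c)^n=T_{1-1/m}(c)^n=(1+c+\cdots+c^{m-1})^{2n/(m-1)}.
\end{equation}
The first step in the next proof is the convexity argument of~\cite{H,PU}.

\begin{lemma}\label{lem:log}
For every set $C$ of density $\rho$ and every $0<c<1$,
\[
\sum_\chi\mu_C(\chi)\log\Pi_\chi(c)\le n\log T_\rho(c).
\]
\end{lemma}

\begin{proof}
The sequence $\varphi(r)=c^r/r=\int_0^ct^{r-1}\,dt$ is decreasing and convex. So is its piecewise linear extension
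\[
\widetilde\varphi(y)=\sum_{r\ge1}\varphi(r)(1-|r-y|)_+\qquad(y\ge1).
\]
Fix a coordinate $i$. For $x\in C$, let $r_1(x)<r_2(x)<\cdots$ be the positive integers $r$ with $x+re_i\in C$. Consider a line in direction $e_i$ that meets $C$. The sum of $r_j(x)$ over its points in $C$ is $jq_i$, because each gap between consecutive points is counted $j$ times. There are $V/q_i$ lines in this direction, so the mean of $r_j$ over $C$ is at most $j/\rho$. Convexity and monotonicity give
\begin{equation}\label{eq:line}
\sum_{r\ge1}a_C(re_i)\varphi(r)
=\sum_{j\ge1}\frac1M\sum_{x\in C}\varphi(r_j(x))
\ge\sum_{j\ge1}\widetilde\varphi(j/\rho)
=\sum_{r\ge1}A_r\varphi(r),
\end{equation}
where $A_r=h^{-1}\sum_{j\ge1}(h-|rh-jm|)_+$.

The sum defining $A_r$ may be extended to all $j\in\Z$, since the new terms vanish. An integer $y$ has $(h-|y|)_+$ representations as $\alpha-\beta$ with $0\le\alpha,\beta<h$. Hence
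\begin{align*}
A_r&=\frac1h\,\#\{(\alpha,\beta):0\le\alpha,\beta<h,\ \alpha-\beta\equiv rh\ (\mathrm{mod}\ m)\}\\
&=\frac1{hm}\sum_{\omega^m=1}|1+\omega+\cdots+\omega^{h-1}|^2\omega^{hr}
=\rho+(1-\rho)\sum_{\omega\in\Omega_m}w(\omega)\omega^{hr}.
\end{align*}
Insert this and \eqref{eq:difference} into \eqref{eq:line}. The terms containing only $\rho$ cancel, leaving the following inequality between real numbers:
\[
\sum_\chi\mu_C(\chi)\sum_{r\ge1}\varphi(r)\chi(e_i)^r
\ge\sum_{\omega\in\Omega_m}w(\omega)\sum_{r\ge1}\varphi(r)\omega^{hr}.
\]
For $|z|=1$ we have $2\re\sum_r\varphi(r)z^r=-\log|1-cz|^2$. Thus
\[
\sum_\chi\mu_C(\chi)\log|1-c\chi(e_i)|^2\le\log T_\rho(c).
\]
Summing over $i$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:bound}
Let all $q_i$ be even and $0<c<1$. Every set $C$ of density $\rho$ satisfies
\begin{equation}\label{eq:bound}
1+E_{f_c}(C)\ge
\left(\rho\Bigl(\frac{1+c}{1-c}\Bigr)^n+(1-\rho)\Bigl(\frac{1-c^2}{T_\rho(c)}\Bigr)^n\right)\prod_{i=1}^n(1-c^{s_i}).
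\end{equation}
Equality holds if and only if every $\chi\in\Spec C$ satisfies
\begin{equation}\label{eq:equality}
\Pi_\chi(c)=T_\rho(c)^n,\qquad \chi(s_ie_i)=1\quad(1\le i\le n).
\end{equation}
\end{theorem}

\begin{proof}
Put $J=(1-c^2)^n\prod_i(1-c^{s_i})$. Each $\chi(s_ie_i)$ is $\pm1$, so Lemma~\ref{lem:kernel} gives $K_c(\chi)\ge J/\Pi_\chi(c)$, with equality exactly when all $\chi(s_ie_i)=1$. In particular $K_c(1)=J/(1-c)^{2n}$. Jensen's inequality and Lemma~\ref{lem:log} yield
\[
\sum_\chi\mu_C(\chi)K_c(\chi)
\ge J\sum_\chi\frac{\mu_C(\chi)}{\Pi_\chi(c)}
\ge J\exp\Bigl(-\sum_\chi\mu_C(\chi)\log\Pi_\chi(c)\Bigr)
\ge\frac{J}{T_\rho(c)^n}.
\]
With \eqref{eq:energy}, this proves \eqref{eq:bound}. The second inequality is an equality exactly when $\Pi_\chi(c)$ is constant on the spectrum. In that case the third is an equality exactly when the constant is $T_\rho(c)^n$.
\end{proof}

\section{Optimal sets with size \texorpdfstring{$|G|/m$}{|G|/m}}\label{sec:main}

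We begin by deciding when $m$-checkerboards exist. The sets $A$ and $P$ in the construction below are those used by Nagel~\cite[Section~IV]{N}. For $m=5$ and even $n$, the construction gives one of Zhang's Latin lifts~\cite[Theorem~6.4]{Z}, extended periodically.

\begin{lemma}\label{lem:existence}
Let $m\ge2$ divide every $q_i$. Then $G$ contains an $m$-checkerboard if and only if $m$ is a prime power and $n_m\mid n$.
\end{lemma}

\begin{proof}
An $m$-balanced character is trivial on $mG$. By \eqref{eq:inversion}, the $m$-checkerboards of $G$ are therefore the preimages of those of $G/mG$. We may assume that $G=\Z_m^n$.

Let $C$ be an $m$-checkerboard, let $p$ be a prime divisor of $m$, and let $H=(m/p)G$. An $m$-balanced character takes some $e_i$ to a primitive $m$th root of unity, so it is nontrivial on $H$. Summing \eqref{eq:inversion} over $H$ gives $|C\cap H|=p^n/m$. Thus $m=p^k$ for some $k$.

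Next let $z_1,\ldots,z_{Nm}$ be the list of the $2n$ elements $\pm e_i$, followed by $N$ zeros. Every $\chi\in\Spec C$ satisfies
\[
\prod_{l=1}^{Nm}(1-t\chi(z_l))=(1-t^m)^N.
\]
Put $j=p^{k-1}$ and $z_I=\sum_{l\in I}z_l$. The coefficient of $t^j$ on the right is zero, so $\sum_{|I|=j}\chi(z_I)=0$. By \eqref{eq:inversion},
\[
\sum_{|I|=j}\mathbf1_C(z_I)=\frac1m\binom{Nm}{j}=\frac Nj\prod_{l=1}^{j-1}\frac{Nm-l}{l}.
\]
The left side is an integer. For $0<l<m$, the numbers $Nm-l$ and $l$ have the same $p$-adic valuation. It follows that $p^{k-1}\mid N$. Since $2n=N(m-1)$, we obtain $n_m\mid n$.

Conversely, let $m=p^k$ and $n=Ln_m$. Choose a basis $\beta_0,\ldots,\beta_{k-1}$ of $\F_m$ over $\F_p$, and define a bijection $\delta:\Z_m\to\F_m$ through the base $p$ digits:
\begin{equation}\label{eq:digits}
\delta\Bigl(\sum_{j=0}^{k-1}y_jp^j\Bigr)=\sum_{j=0}^{k-1}y_j\beta_j\qquad(0\le y_j<p).
\end{equation}
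Let $A$ represent $\Z_m^\times/\{\pm1\}$ and let $P$ represent $\F_m^\times/\F_p^\times$. Then $|A||P|=n_m$. Divide the coordinates into $L|P|$ blocks of size $|A|$, and write those of block $l$ as $x_{l,a}$, $a\in A$. Give block $l$ a label $v_l\in P$, using each label $L$ times. Put
\begin{equation}\label{eq:construction}
Y_l(x)=\sum_{a\in A}ax_{l,a}\in\Z_m,\qquad
C=\Bigl\{x:\sum_lv_l\,\delta(Y_l(x))=0\Bigr\}.
\end{equation}
As a function of any single coordinate, the last sum is a bijection onto $\F_m$. Hence $C$ meets every coordinate line of $\Z_m^n$ once and has density $1/m$.

Let $\psi(u)=\exp(2\pi\mathrm i\Tr(u)/p)$, and put $g_u(y)=\psi(u\delta(y))$. Then
\begin{equation}\label{eq:expansion}
\mathbf1_C(x)=\frac1m+\frac1m\sum_{u\in\F_m^\times}\prod_lg_{uv_l}(Y_l(x)).
\end{equation}
Define the \emph{level} of $u\ne0$ as the largest $j\in\{1,\ldots,k\}$ with $\Tr(u\beta_{j-1})\ne0$. If $u$ has level $j$, then $g_u$ does not depend on the digits $y_j,\ldots,y_{k-1}$, so
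\[
g_u(y+p^{j-1})=\psi(u\beta_{j-1})\,g_u(y).
\]
The multiplier is a primitive $p$th root of unity. Therefore $g_u$ is a linear combination of functions $y\mapsto\omega^y$ with $\omega$ of order exactly $p^j$.

The map $u\mapsto(\Tr(u\beta_j))_j$ is an $\F_p$-linear bijection onto $\F_p^k$. Thus $(p-1)p^{j-1}$ elements have level $j$, and the level is constant on cosets of $\F_p^\times$. For fixed $u\ne0$, exactly $Lp^{j-1}$ of the elements $uv_l$ have level $j$.

Now expand a product in \eqref{eq:expansion} into characters $\chi(x)=\prod_l\omega_l^{Y_l(x)}$. Block $l$ contributes the numbers $\omega_l^{\pm a}$, $a\in A$, to the list $\chi(\pm e_i)$. If $\omega_l$ has order $p^j$, these run through the primitive $p^j$th roots of unity, each with multiplicity $2|A|/((p-1)p^{j-1})$. Over all blocks, each such root occurs $2L|A|/(p-1)$ times. This number does not depend on $j$, so $\chi$ is $m$-balanced.
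\end{proof}

\begin{theorem}\label{thm:main}
Let $m$ be a prime power, $n_m\mid n$, and $2m\mid q_i$ for all $i$. Then $m$-checkerboards exist in $G$ and attain \eqref{eq:bound} for all $c$. They minimize $E_f$ and $E_f^{\max}$ among $V/m$-point sets for every classically completely monotone $f$.

There is a finite set $Z\subset(0,1)$, depending only on $G$ and $m$, such that they are the only minimizers of either energy whenever the measure in \eqref{eq:bernstein} satisfies $\nu((0,1)\setminus Z)>0$. This applies to all inverse powers and to all but finitely many $f_c$.
\end{theorem}

\begin{proof}
Existence follows from Lemma~\ref{lem:existence}. Let $C$ be an $m$-checkerboard and $\chi\in\Spec C$. Since $m\mid s_i$, we have $\chi(s_ie_i)=1$. By \eqref{eq:T}, we also have $\Pi_\chi(c)=T_{1/m}(c)^n$. Thus $C$ attains \eqref{eq:bound} and minimizes every $E_{f_c}$. Integration against $\nu$ shows that it minimizes $E_f$.

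By Lemma~\ref{lem:kernel}, $K_c$ has a constant value $K_*$ on $\Spec C$. Convolving \eqref{eq:inversion} with $c^{d(z)}$ gives
\[
\sum_{y\in C}c^{d(x-y)}=\rho K_c(1)+K_*(\mathbf1_C(x)-\rho).
\]
Hence $U_{f_c}(x;C)$, and therefore $U_f(x;C)$, is constant on $C$. By \eqref{eq:max}, the assertions about $E_f^{\max}$ follow from those about $E_f$.

Let $Z$ be the set of $c\in(0,1)$ such that $\Pi_\chi(c)=(1+c+\cdots+c^{m-1})^N$ for some $\chi$ that is not $m$-balanced. Each such $\chi$ gives a nontrivial polynomial equation, so $Z$ is finite. By Theorem~\ref{thm:bound}, a $V/m$-point set $A$ that is not an $m$-checkerboard has $E_{f_c}(A)>E_{f_c}(C)$ for all $c\in(0,1)\setminus Z$. Integrating proves uniqueness.
\end{proof}

The theorem also applies to the infinite lattice. If $\sum_{z\ne0}f(\|z\|_1)<\infty$, the mean energy of a periodic subset of $\Z^n$ is the limit of the energies of its images in $\Z_q^n$, where $q$ runs through the common multiples of $2m$ and the period. The periodic lifts of $m$-checkerboards therefore minimize this energy among all periodic sets of density $1/m$.

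We next show that no other set attains the bound for all $c$.

\begin{theorem}\label{thm:equality}
Let all $q_i$ be even, and let $C$ have density $h/m$ in lowest terms. Then $C$ attains \eqref{eq:bound} for all $c\in(0,1)$ if and only if $2m\mid q_i$ for all $i$ and either $C$ or $G\setminus C$ is an $m$-checkerboard. In that case $m$ is a prime power and $n_m\mid n$.
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{eq:T} and \eqref{eq:equality}, since complementary sets have the same spectrum.

Conversely, suppose that \eqref{eq:equality} holds for all $c$, and let $\chi\in\Spec C$. Comparing Taylor coefficients in $\log\Pi_\chi(c)=n\log T_\rho(c)$ gives
\[
\sum_{i=1}^n\bigl(\chi(e_i)^r+\chi(-e_i)^r\bigr)=2n\sum_{\omega\in\Omega_m}w(\omega)\omega^{hr}\qquad(r\ge1).
\]
Geometric sequences with distinct nonzero ratios are linearly independent. Hence every $\chi(\pm e_i)$ lies in $\Omega_m$, and $\omega^h$ occurs in this list exactly $2nw(\omega)$ times. In particular,
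\[
h(m-h)w(\omega)=\frac{(1-\omega^h)(1-\omega^{-h})}{(1-\omega)(1-\omega^{-1})}
\]
is a positive rational number. By Galois conjugation, it has the same value at all primitive $m$th roots $\omega$. Its product over these roots is $1$, because $\omega\mapsto\omega^h$ permutes them. The common value is therefore $1$. Taking $\omega=e^{2\pi\mathrm i/m}$ gives $\cos(2\pi h/m)=\cos(2\pi/m)$, so $h=1$ or $h=m-1$. Then $w$ is constant and $\chi$ is $m$-balanced. After passing to the complement if necessary, $C$ is an $m$-checkerboard.

Fix $i$ and put $g=\gcd(m,s_i)$. Every $\chi\in\Spec C$ satisfies $\chi(e_i)^g=1$ and $\chi(e_i)\ne1$. Summing \eqref{eq:inversion} over $0,e_i,\ldots,(g-1)e_i$ shows that $g/m$ is an integer. Thus $m\mid s_i$. The last assertion follows from Lemma~\ref{lem:existence}.
\end{proof}

Let $B=\{0,\pm e_1,\ldots,\pm e_n\}$. A set $C$ is a \emph{perfect single-error-correcting code} if the translates $x+B$, $x\in C$, partition $G$.

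\begin{corollary}\label{cor:perfect}
Let $p=2n+1$ be prime and $2p\mid q_i$ for all $i$. The perfect single-error-correcting codes in $G$ are exactly the $p$-checkerboards. Consequently they minimize every classically completely monotone energy, and they are the only minimizers for each inverse power law.
\end{corollary}

\begin{proof}
By \eqref{eq:inversion}, $C$ is perfect if and only if $\rho=1/p$ and $\sum_{z\in B}\chi(z)=0$ for all $\chi\in\Spec C$. Every $p$-checkerboard satisfies these conditions.

For the converse we recall Szegedy's periodicity argument~\cite{S}. Identify subsets of $G$ with their sums in the group ring. If $BC=G$, then $B^pC=p^{p-1}G$. Modulo $p$, the element $B^p$ is the formal sum of the $pz$, $z\in B$. For $x\in C$, the number of $z\in B$ with $x-pz\in C$ is thus divisible by $p$. It is positive, so it equals $p$. Hence $C$ is invariant under each $pe_i$, and every $\chi\in\Spec C$ takes values in the $p$th roots of unity. By irreducibility of the cyclotomic polynomial, a vanishing sum of $p$ such roots contains each of them once. So $\chi$ is $p$-balanced.
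\end{proof}

\begin{example}
Let $\F_4=\{0,1,\beta,\beta^2\}$, and let $\delta$ send the residues $0,1,2,3$ modulo $4$ to $0,1,\beta,\beta^2$. On every three-dimensional torus with sides divisible by eight,
\[
\{x:\delta(x_1)+\beta\delta(x_2)+\beta^2\delta(x_3)=0\}
\]
is a $4$-checkerboard, so it is optimal at density $1/4$. Expanding \eqref{eq:bound} gives $E_{f_c}=3c^2+14c^3+O(c^4)$. For inverse powers, no coset of a subgroup has energy as small. Indeed, the spectrum of a coset of index $m=p^k$ contains a character of order $p$, and this character is not $m$-balanced when $k\ge2$.
\end{example}

\section{Restrictions on side lengths and potentials}\label{sec:limits}

For $m=2$ and $m=3$, Zhang's results require only $m\mid q_i$. The additional factor two in Theorem~\ref{thm:main} is needed for every other prime power.

\begin{proposition}\label{prop:sides}
Let $m\ge4$ be a prime power, and let $q$ be $m$ times an odd positive integer. Then $\Z_q^{n_m}\times\Z_{2q}^{n_m}$ contains an $m$-checkerboard that minimizes $E_{f_c}$ for no $c\in(0,1)$.
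\end{proposition}

\begin{proof}
Take the preimage $C$ of the set \eqref{eq:construction} with $L=2$, placing one block of each label in each of the two factors. The count in Lemma~\ref{lem:existence} shows that every $\chi\in\Spec C$ is $m$-balanced on each factor separately. On $\Omega_m$ we have $\theta_{2q}=1-c^q$ and $\theta_q(\omega)=\theta_q(\overline\omega)$. Lemma~\ref{lem:kernel} therefore shows that $K_c$ has a constant value $K_*>0$ on $\Spec C$.

The function $\re\omega^{\lfloor q/2\rfloor}$ is not constant on $\Omega_m$. For even $m$ it equals $\omega^{m/2}$, which takes both signs because $m\ge4$. For odd $m$, the exponent is prime to $m$, and $m\ge5$. We may thus choose $\chi_0\in\Spec C$ and $i\le n_m<j$ such that $\theta_q(\chi_0(e_i))\ne\theta_q(\chi_0(e_j))$ for all $c$.

Interchange the coordinates $i$ and $j$ in the image of $C$ in $\Z_m^{2n_m}$, and let $C'$ be the preimage of the resulting set. It is again an $m$-checkerboard, and Lemma~\ref{lem:kernel} gives
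\[
\sum_\chi\mu_{C'}(\chi)K_c(\chi)=K_*\sum_\chi\mu_C(\chi)\frac{\theta_q(\chi(e_j))}{\theta_q(\chi(e_i))}.
\]
Since $a_C(re_i)=a_C(re_j)=\mathbf1_{\{m\mid r\}}$, equation \eqref{eq:difference} shows that $\chi(e_i)$ and $\chi(e_j)$ have the same distribution under $\mu_C$. The logarithm of the last quotient thus has mean zero, and it is nonzero at $\chi_0$. By strict convexity of the exponential function, the right side exceeds $K_*$. Hence $E_{f_c}(C')>E_{f_c}(C)$.
\end{proof}

We turn to discretely completely monotone potentials. The following observation is adapted from the proof of~\cite[Corollary~5.4]{Z}.

\begin{lemma}\label{lem:rigid}
In the setting of Theorem~\ref{thm:main}, suppose that a universally optimal $V/m$-point set exists. Then, for every $c\in(0,1)$, every minimizer of $E_{f_c}$ of this size is an $m$-checkerboard.
\end{lemma}

\begin{proof}
Let $A$ be universally optimal and let $C$ minimize $E_{f_c}$. By \eqref{eq:binomial}, the number $E_{f_c}(C)-E_{f_c}(A)\le0$ is a combination, with positive coefficients, of the numbers $E_{b_j}(C)-E_{b_j}(A)\ge0$. These must all vanish. By \eqref{eq:binomial} again, $C$ minimizes every exponential energy, and Theorem~\ref{thm:main} applies.
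\end{proof}

\begin{proposition}\label{prop:eight}
Let $n=42$ and $16\mid q_i$ for all $i$. Then $G$ has no universally optimal set of size $V/8$, although Theorem~\ref{thm:main} applies with $m=8$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rigid}, it suffices to find a minimizer of one exponential energy that is not an $8$-checkerboard. Regard the nonzero vectors of $\F_2^3$ as the points of the Fano plane. A \emph{flag} $(v,\Lambda)$ is a point $v$ together with a line $\Lambda$ through it. For each flag choose a basis $u_0,u_1,u_2$ of $\F_2^3$ with $u_0=v$ and $u_1\in\Lambda$. Define $\delta:\Z_8\to\F_2^3$ by \eqref{eq:digits}, using the dual basis. As in Lemma~\ref{lem:existence}, for $u\ne0$ the function $(-1)^{u\cdot\delta(y)}$ is a combination of characters of order $2$ if $u=v$, of order $4$ if $u\in\Lambda\setminus\{v\}$, and of order $8$ if $u\notin\Lambda$.

Given a list of $21$ flags with maps $\delta_1,\ldots,\delta_{21}$, the set
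\[
C=\Bigl\{x\in G:\sum_{l=1}^{21}\delta_l(x_{2l-1}+3x_{2l})=0\Bigr\}
\]
has density $1/8$. Let $\pi_1(u)$ count the listed flags with $v=u$, and let $\pi_2(u)$ count those with $u\in\Lambda$. Expand $\mathbf1_C$ over $u\in\F_2^3$ as in \eqref{eq:expansion}. The term indexed by $u\ne0$ is a combination of characters with $\chi^8=1$ and
\[
\Pi_\chi=Q_1^{\pi_1(u)}Q_2^{\pi_2(u)-\pi_1(u)}Q_3^{21-\pi_2(u)},
\]
where $Q_1=(1+t)^4$, $Q_2=(1+t^2)^2$, and $Q_3=1+t^4$.

Start with the list of all $21$ flags, for which $\pi_1=3$ and $\pi_2=9$. Fix distinct lines $\Lambda_1,\Lambda_2$ and put $\varepsilon=\mathbf1_{\Lambda_1}-\mathbf1_{\Lambda_2}$. Replace the three flags with line $\Lambda_2$ by second copies of the three flags with line $\Lambda_1$. Now $\pi_1=3+\varepsilon$ and $\pi_2=9+3\varepsilon$. Next, for each of the four pairs $v\in\Lambda_1\setminus\Lambda_2$, $v'\in\Lambda_2\setminus\Lambda_1$, replace $(v,\Lambda)$ by $(v',\Lambda)$, where $\Lambda$ joins $v$ and $v'$. The final list has $\pi_1=3-\varepsilon$ and $\pi_2=9+3\varepsilon$. The characters in the term indexed by $u$ then satisfy
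\[
\Pi_\chi(t)=(1+t+\cdots+t^7)^{12}\left(\frac{Q_2^4}{Q_1Q_3^3}\right)^{\varepsilon(u)}.
\]
The polynomial $Q_1Q_3^3-Q_2^4=4t+O(t^2)$ takes the value $-128$ at $t=1$, so it has a root $c_0\in(0,1)$. By Theorem~\ref{thm:bound}, $C$ minimizes $E_{f_{c_0}}$.

The two terms with $\varepsilon(u)=1$ are both positive at $x=0$, so their sum is not zero. Their characters are not $8$-balanced and occur in no other term. Hence $C$ is not an $8$-checkerboard.
\end{proof}

We have no such counterexample for prime $m$. The next proposition shows that excluding one would be very difficult. Its passage from Legendre symbols to the Liouville function, and from there to the zeros of $\zeta$, follows classical arguments of P\'olya and Tur\'an.

\begin{proposition}
Suppose that $\Z_{2p}^{(p-1)/2}$ contains a universally optimal set of density $1/p$ for every prime $p\equiv1\pmod4$. Then the Riemann hypothesis holds.
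\end{proposition}

\begin{proof}
Let $v_1,\ldots,v_n$ be the nonzero squares modulo $p$, and let $C$ be the set of $x$ with $\sum_iv_ix_i\equiv0\pmod p$. Its spectrum consists of the characters $\chi_u$ with $\chi_u(e_j)=e^{2\pi\mathrm iuv_j/p}$, $u\in\F_p^\times$. None is $p$-balanced, because $-1$ is a square. The quadratic Gauss sum gives
\[
\log\Pi_{\chi_u}(c)=\log(1+c+\cdots+c^{p-1})-\Bigl(\frac up\Bigr)\sqrt p\,L_p(c),\qquad
L_p(c)=\sum_{r\ge1}\Bigl(\frac rp\Bigr)\frac{c^r}{r}.
\]
At a zero of $L_p$ in $(0,1)$, the set $C$ would attain \eqref{eq:bound}, contrary to Lemma~\ref{lem:rigid}. Thus $L_p>0$ on $(0,1)$.

Given $X$, Dirichlet's theorem provides a prime $p\equiv5\pmod8$ that is a nonresidue modulo every odd prime up to $X$. By quadratic reciprocity, $(\frac rp)$ agrees with the Liouville function $\lambda(r)$ for $r\le X$. Letting $X\to\infty$ gives $F(t):=\sum_r\lambda(r)e^{-rt}/r\ge0$ for $t>0$. For $\re z>0$,
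\[
\int_0^\infty F(t)t^{z-1}\,dt=\Gamma(z)\frac{\zeta(2z+2)}{\zeta(z+1)}.
\]
The right side is regular at every real $z>-1/2$, and the integral over $(1,\infty)$ is entire. By Landau's theorem~\cite[Lemma~15.1]{MV}, the integral over $(0,1)$, having a nonnegative integrand for real $z$, is singular at its abscissa of convergence. It is therefore holomorphic for $\re z>-1/2$. Since $\Gamma(z)\zeta(2z+2)$ has no zeros in this half-plane, neither has $\zeta(z+1)$.
\end{proof}

Two further questions remain open here. For odd $m\ge5$, we do not decide in general whether $m$-checkerboards are optimal when all sides equal the same odd multiple of $m$. The torus $\Z_5^n$ is covered by~\cite[Theorem~6.2]{Z}. Also, Theorem~\ref{thm:equality} classifies equality in \eqref{eq:bound}, but it does not exclude common minimizers whose energy lies above that bound.

\section{The order of monotonicity for sets with size \texorpdfstring{$|G|/2$}{|G|/2}}\label{sec:half}

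In this section all $q_i$ are even and $D\ge2$. Each point has $R=\sum_i\min(s_i,2)\le D$ neighbors, and $\kappa=\min(R,D-1)$.

\begin{theorem}\label{thm:order}
The two checkerboards minimize $E_f$ and $E_f^{\max}$ among $V/2$-point sets for every $\kappa$-monotone $f$. If in addition $(-\Delta)^\kappa f(1)>0$, they are the only minimizers of either energy. The potential
\begin{equation}\label{eq:counter}
f(1)=\kappa-1,\qquad f(2)=1,\qquad f(r)=0\quad(r\ge3)
\end{equation}
is $(\kappa-1)$-monotone, and the checkerboards do not minimize its mean energy.
\end{theorem}

\begin{proof}
We first recall the box argument of~\cite[Sections~3 and~4]{Z}. For a product $B$ of cyclic intervals and any set $C$,
\[
\sum_{x,y\in C}|B\cap(B+x-y)|=\sum_{z\in G}|C\cap(B+z)|^2.
\]
The integers $|C\cap(B+z)|$ have the fixed sum $M|B|$. For a checkerboard they differ from each other by at most one, because the parity character sums to $0$ or $\pm1$ over a box. The checkerboards therefore minimize the sum of squares. Call a function on $G$ \emph{admissible} if it is a nonnegative combination of the functions $z\mapsto|B\cap(B+z)|$. We have shown that the checkerboards minimize $E_f$ whenever $f\circ d$ is admissible.

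For $0\le\ell\le s$ we have
\begin{equation}\label{eq:box}
c^\ell=c^s+(1-c)c^{s-1}(s-\ell)+(1-c)^2\sum_{a=1}^{s-1}c^{a-1}(a-\ell)_+.
\end{equation}
Indeed, the two sides agree at $\ell=s$ and $\ell=s-1$ and have the same second differences. This is~\cite[Lemma~3.1]{Z} in another variable. On $\Z_{2s}$, with $\ell=\ell_{2s}(z)$, the function $(a-\ell)_+$ is the autocorrelation of an interval of length $a\le s$. The constant $1$ is a multiple of the autocorrelation of the whole cycle.

Divide \eqref{eq:box} by $c^s$, substitute $c=(1+t)^{-1}$, and multiply over the coordinates. The coefficient of $t^j$ shows that $b_j\circ d$ is admissible. Alternatively, divide \eqref{eq:box} by $(1-c)^{\min(s,2)}$. Each autocorrelation is then multiplied by a power series in $c$ with nonnegative coefficients. Multiplying over the coordinates shows that
\begin{equation}\label{eq:cesaro}
z\longmapsto[c^j]\,\frac{c^{d(z)}}{(1-c)^R}\quad\text{is admissible for every }j\ge0.
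\end{equation}

Put $g_j(r)=[c^j]\,c^r(1-c)^{-\kappa}$. Every function on $\{1,\ldots,D\}$ has the expansion
\begin{equation}\label{eq:taylor}
f=\sum_{j=0}^{\kappa-1}\bigl((-\Delta)^jf(D-j)\bigr)b_j+\sum_{j=1}^{D-\kappa}\bigl((-\Delta)^\kappa f(j)\bigr)g_j.
\end{equation}
To see this, note that the $D$ coefficients on the right determine $f$. For $0\le j,l<\kappa$ we have $(-\Delta)^lb_j(D-l)=\mathbf1_{\{j=l\}}$ and $\Delta^\kappa b_j=0$. For $1\le j\le D-\kappa$ we have $(-\Delta)^\kappa g_j(r)=\mathbf1_{\{r=j\}}$, and $g_j(r)=0$ when $r>D-\kappa$. So both sides of \eqref{eq:taylor} have the same $D$ coefficients.

Let $f$ be $\kappa$-monotone. All coefficients in \eqref{eq:taylor} are then nonnegative, except possibly that of the constant $b_0$. The checkerboards minimize every $E_{b_j}$. They minimize $E_{g_1}$ because $g_1(r)=\mathbf1_{\{r=1\}}$ for $r\ge1$. If some $g_j$ with $j\ge2$ occurs, then $\kappa<D-1$, so $\kappa=R$ and \eqref{eq:cesaro} applies. Hence the checkerboards minimize $E_f$.

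If $(-\Delta)^\kappa f(1)>0$, any minimizer also minimizes $E_{g_1}$, so it contains no adjacent pair. Since the graph is regular and the set has size $V/2$, every edge has exactly one end in the set. By connectedness the set is a checkerboard. The checkerboards are cosets, so their individual energies are constant, and \eqref{eq:max} gives the assertions about $E_f^{\max}$.

Now let $f$ be given by \eqref{eq:counter}. Wherever it is defined, $(-\Delta)^jf(r)$ equals $\kappa-1-j$ for $r=1$, equals $1$ for $r=2$, and vanishes for $r\ge3$. Thus $f$ is $(\kappa-1)$-monotone. For $\tau:\Z_{q_1}\to\{\pm1\}$, put
\[
C_\tau=\{x:\tau(x_1)(-1)^{x_2+\cdots+x_n}=1\},\qquad
\eta(r)=\frac1{q_1}\sum_y\tau(y)\tau(y+r).
\]
The choice $\tau(y)=(-1)^y$ gives a checkerboard. If $|C_\tau|=V/2$, then
\[
a_{C_\tau}(z)=\tfrac12\bigl(1+\eta(z_1)(-1)^{z_2+\cdots+z_n}\bigr).
\]
Put $R'=R-\min(s_1,2)$. Up to a constant independent of $\tau$, the energy $E_f(C_\tau)$ is therefore
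\begin{equation}\label{eq:competitor}
\frac{\kappa-1-R'}2\sum_{\ell_{q_1}(r)=1}\eta(r)+\frac12\sum_{\ell_{q_1}(r)=2}\eta(r).
\end{equation}

Suppose first that some side, say $q_1$, is at least six. Then $\kappa=R=R'+2$, and \eqref{eq:competitor} equals $\eta(1)+\eta(2)$. Reverse the signs of $(-1)^y$ at $y=0$ and $y=1$. This preserves the cardinality, raises $\eta(1)$ by $4/q_1$, and lowers $\eta(2)$ by $8/q_1$. The energy decreases.

Otherwise every side is two or four. Since $\Z_4$ is isometric to $\Z_2^2$, we may assume that $G=\Z_2^D$. Then $\kappa=R'=D-1$, and \eqref{eq:competitor} equals $-\eta(1)/2$. As $D\ge2$, the choice $\tau\equiv1$ gives a set of size $V/2$, and its energy is one less than that of a checkerboard.
\end{proof}

Finally, if $f$ is discretely completely monotone, then $(-\Delta)^jf(1)$ is nonincreasing in $j$, because
\[
(-\Delta)^jf(1)-(-\Delta)^{j+1}f(1)=(-\Delta)^jf(2)\ge0\qquad(0\le j\le D-2).
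\]
The uniqueness condition $(-\Delta)^{D-1}f(1)>0$ of~\cite[Theorem~4.1]{Z} therefore implies the one in Theorem~\ref{thm:order}.

\end{document}
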